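\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.65cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\db}{\bar\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathbf{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
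\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title[Prescribing all the Stagnation Points]{Prescribing all the Stagnation Points of a\\ 2D Navier--Stokes Flow in a Compact Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every generic link in spacetime is, after a small deformation, the entire stagnation set of a Navier--Stokes flow on $\R^2$ within any compact region fixed in advance. The flow is unforced, its initial datum is smooth and compactly supported, and the types of the stagnation points are prescribed too. Neither the deformation nor the compactness of the region can be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The motion of an unforced incompressible fluid of unit viscosity in the plane is governed by the Navier--Stokes equations
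\begin{equation}\label{NS}
\partial_t\bu+(\bu\cdot\nabla)\bu=-\nabla p+\Delta\bu,\qquad \Div\bu=0 .
\end{equation}
We write the velocity as $\bu=\nabla^\perp\psi:=(\psi_y,-\psi_x)$. Each initial stream function $\psi_0\in C_c^\infty(\R^2)$ generates a unique global smooth solution of finite energy. This paper concerns its \emph{stagnation set}
\[
Z(\bu):=\{(x,y,t):\bu(x,y,t)=0\},
\]
which records the spatial critical points of $\psi$ at all times. The nondegenerate ones are saddles or centers (local extrema of $\psi$). Generically their number changes only when a center and a saddle \emph{merge} and disappear, or when a newborn critical point \emph{splits} into such a pair.

Particular flows with these bifurcations were found by Li and Sinai~\cite{LS1,LS2} and by Moffatt (see~\cite{Mo}). Benaroya, Enciso and Peralta-Salas~\cite[Theorems 1.1 and 2.1]{BEP} then showed that any finite family of generic spacetime curves is, after a small deformation, an isolated \emph{subset} of the stagnation set of some solution. They construct a solution of the heat equation in a thin tube around the curves and make it global with the approximation theorem of~\cite{EGP}. That theorem gives no information outside the tube, so the flow may have any number of further stagnation points and bifurcations among the prescribed ones. To our knowledge this is the strongest realization result so far. (The recent paper~\cite{Ra} treats a different question, the motion of nongeneric stagnation lines in three dimensions.)

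Our aim is to eliminate the unwanted stagnation points from any given compact region of spacetime, however large. The object to be prescribed is the following.

\begin{definition*}
A \emph{pattern} is a finite union $L\subset\R^2\times\R$ of disjoint, smoothly embedded, oriented closed curves on which $t$ is a Morse function, together with the following labels. The critical points of $t|_L$, called \emph{horizontal points}, cut $L$ into \emph{ascending} and \emph{descending} arcs, along which $t$ respectively increases and decreases. Each ascending arc is labeled either ``max'' or ``min''.
\end{definition*}

\begin{theorem}\label{main}
Let $L$ be a pattern, let $K\subset\R^2\times[0,\infty)$ be any compact set, and fix an integer $r\geq2$ and $\varepsilon>0$. There exist $\psi_0\in C^\infty_c(\R^2)$ and a diffeomorphism $\Phi$ of $\R^2\times\R$, with $\|\Phi-\id\|_{C^r}<\varepsilon$, such that the solution to~\eqref{NS} with datum $\nabla^\perp\psi_0$ satisfies
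\[
Z(\bu)\cap K=\Phi(L)\cap K .
\]
The link $\Phi(L)$ is a pattern, and $\Phi$ sends horizontal points, ascending arcs and descending arcs to objects of the same kind. On $\Phi(L)\cap K$ the spacetime differential of $\bu$ has rank two, and:
\begin{itemize}
\item The points of the descending arcs are nondegenerate saddles.
\item The points of the ascending arcs are nondegenerate maxima or minima of $\psi$, according to the labels.
\item The horizontal points are mergings (maxima of $t$) or splittings (minima of $t$).
\end{itemize}
\end{theorem}

The link need not lie in $K$, so stagnation points may be present at time zero, or enter and leave the region. For instance, in a disk of any radius and during a time interval of any length, the stagnation set can consist of one knot of any type and nothing else. It can also consist of $n$ eddies performing any braid, with no saddle at all.

For the arcs considered in~\cite[Theorem 1.1]{BEP} we obtain the following. A \emph{merging} (resp.\ \emph{splitting}) \emph{arc} will be an embedded compact arc in $\R^2\times(0,\infty)$ on which $t$ has a single critical point, which is an interior nondegenerate maximum (resp.\ minimum).

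\begin{corollary}\label{arcs}
Take finitely many disjoint merging and splitting arcs in the interior of a compact set $K\subset\R^2\times[0,\infty)$. After an arbitrarily $C^r$-small deformation, they consist of stagnation points of a solution with $\psi_0\in C_c^\infty(\R^2)$ which has exactly one merging or splitting on each arc, and no other degenerate stagnation point in $K$. On each arc one can choose which half consists of centers, and whether these are maxima or minima.
\end{corollary}

\begin{remark}\label{sharp}
Theorem~\ref{main} is optimal in three respects.

First, patterns describe all generic stagnation sets. Let $\nabla_3$ be the spacetime gradient. Wherever the differential of $\bu$ has rank two, $Z(\bu)$ is a curve oriented by the vector
\begin{equation}\label{tau}
\boldsymbol\tau_\psi:=\nabla_3\psi_x\times\nabla_3\psi_y,
\end{equation}
whose $t$-component is $\det\nabla^2\psi$. Thus centers ascend and saddles descend for any family of stream functions. The theorem says that the equations add no restriction that survives small deformations.

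Second, $K$ cannot be replaced by a slab $\R^2\times[0,T]$. A pattern may miss some time slices, whereas every smooth $\nabla^\perp\psi\in L^2(\R^2)$ vanishes somewhere. Indeed, finiteness of the energy gives radii $R_n\to\infty$ with $R_n\int_{|z|=R_n}|\nabla\psi|^2\to0$, so the oscillation of $\psi$ on these circles tends to zero. If $\psi$ had no critical points, its extrema on each disk would lie on the boundary, and $\psi$ would be constant.

Third, $\Phi$ cannot be omitted. Solutions are real analytic for $t>0$, and hence so are the trajectories of their nondegenerate stagnation points.
\end{remark}

\begin{remark}
By the rank condition, the conclusion is stable under small perturbations of $\psi_0$ in a high Sobolev norm. There is also a version on the torus, Theorem~\ref{torus}. As in~\cite{BEP}, it requires a rescaling, which we have not been able to remove.
\end{remark}

We keep the general scheme of~\cite{BEP}: solve a linear problem, approximate, and conclude by stability. However, our linear problem is the Stokes system instead of the heat equation, and the pressure plays an essential role. In complex notation, we construct Stokes velocities of the form $e^{NG}s_N$, where $G$ is holomorphic in space and $N$ is large. The factor $e^{NG}$ varies enormously but has no zeros. The key observation is that the amplitude of the vorticity is allowed to have a pole at each critical point of $G$. With many critical points, $s_N$ can then be made uniformly close, on the whole region, to a function that vanishes only on $L$. The pressure of this Stokes flow is afterwards generated through the nonlinear term of~\eqref{NS} by small eddies placed very far away.

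Several ingredients have precedents. Solutions with a holomorphic Morse phase come from two-dimensional inverse problems; see Bukhgeim~\cite{Bu}, Guillarmou and Tzou~\cite{GT} and, for stationary fluids, Imanuvilov and Yamamoto~\cite{IY}. Error functions are a classical device in uniform asymptotics~\cite{Bl}, and our weighted estimate starts from H\"ormander's~\cite{Ho65}. Holomorphic functions without critical points are obtained by integrating exponentials, as in Gunning and Narasimhan~\cite{GN}. The potential far field of a localized flow is described by Brandolese and Vigneron~\cite{BV}, and Brandolese~\cite{Br} used the second Picard iterate to shape its time dependence. Runge theorems for the linear Stokes system in three dimensions, with approximants that grow at infinity, are due to Higaki and Sueur~\cite{HS}.

Section~\ref{S2} reduces Theorem~\ref{main} to two propositions. The first is proved in Sections~\ref{S3} and~\ref{S4}, with two lemmas deferred to the appendices, and the second in Section~\ref{S5}. Section~\ref{S6} deals with the torus.

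\section{Proof of the main theorem: Links as complete stagnation sets}\label{S2}

A \emph{cylinder} is a set $W=\overline D\times I$, with $D$ an open disk and $I$ a compact interval. A \emph{Stokes stream function} on $W$ is a smooth real function $v$, defined near $W$, such that
\[
(\partial_t-\Delta)\Delta v=0 .
\]
This means that $\nabla^\perp v$ solves the unsteady Stokes system for some pressure.

\begin{proposition}\label{stokes}
Let $L$ be a pattern in the interior of a cylinder $W$. There are a time-preserving diffeomorphism $\Phi_1$, arbitrarily $C^r$-close to the identity, and a Stokes stream function $v$ on $W$ such that:
\begin{itemize}
\item[\bf(A)] The zero set of $\nabla v$ in $W$ is exactly $L_1:=\Phi_1(L)$.
\item[\bf(B)] The vector $\boldsymbol\tau_v$ of~\eqref{tau} does not vanish on $L_1$ and induces its orientation.
\item[\bf(C)] On the closure of each ascending arc, $\Delta v<0$ if the label is max and $\Delta v>0$ if it is min.
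\end{itemize}
\end{proposition}

\begin{proposition}\label{approx}
Let $v$ be a Stokes stream function on $W_0=\overline{D_0}\times[0,T]$. For every $k\geq1$ and $\varepsilon'>0$ there are $\lambda>0$ and $\psi_0\in C_c^\infty(\R^2)$, with $\|\psi_0\|_{H^k}<\varepsilon'$, such that the solution to~\eqref{NS} with datum $\nabla^\perp\psi_0$ satisfies
\[
\|\lambda\bu-\nabla^\perp v\|_{C^k(W_0)}<\varepsilon' .
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{main}}
Choose $W_0=\overline{D_0}\times[0,T]\supset K$ and a cylinder $W$ with $W_0\cup L$ in its interior. Take $v$ and $\Phi_1$ from Proposition~\ref{stokes}, with $L_1$ in the interior of $W$. Then take $\bu$ from Proposition~\ref{approx}, with $k=r+3$ and $\varepsilon'$ small. Extending the difference $\lambda\bu-\nabla^\perp v$ from $W_0$, we obtain a smooth field $\mathbf U$ on $W$ that equals $\lambda\bu$ on $W_0$ and satisfies $\|\mathbf U-\nabla^\perp v\|_{C^k(W)}\leq C\varepsilon'$.

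By (A), $|\nabla v|$ has a positive lower bound on $W$ outside any neighborhood of $L_1$. By (B), its zeros are regular. The implicit function theorem then shows that the zero set of $\mathbf U$ in $W$ is $\Phi_2(L_1)$, where $\Phi_2$ is a diffeomorphism that tends to the identity in $C^r$ as $\varepsilon'\to0$.

The function $t$ is still Morse on this link, with nearby critical points. After composing $\Phi_2$ with a small slide along the link, we may assume that it matches the horizontal points. Conditions (B) and (C) are open conditions on the first derivatives of the field, so they hold for $\psi$ on $\Phi_2(L_1)\cap W_0$. Since the $t$-component of $\boldsymbol\tau_\psi$ is $\det\nabla^2\psi$, they give the stated types. We conclude by setting $\Phi:=\Phi_2\circ\Phi_1$. \qed

\subsection{Proof of Corollary~\ref{arcs}}
Suppose that $K\subset\R^2\times[0,T]$. Prolong both ends of each merging arc monotonically down to $t<0$, and both ends of each splitting arc monotonically up to $t>T$. Close up each curve outside this slab. In general position the curves are embedded and disjoint. Orient and label them according to the desired types, and apply Theorem~\ref{main}. \qed

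\section{Proof of Proposition~\ref{stokes}}\label{S3}

We write $z=x+iy$, $\partial=\partial_z$ and $\db=\partial_{\bar z}$. ``Holomorphic'' refers to the variable $z$, and a prime denotes the derivative in this variable. The Cauchy transform, which inverts $\db$ on compactly supported functions, is
\[
\cC f(z,t):=\frac1\pi\int\frac{f(\zeta,t)}{z-\zeta}\,dA(\zeta).
\]
The \emph{complex velocity} of $\bu=\nabla^\perp v$ is $w:=4\partial v=-2i(u_1-iu_2)$. It satisfies
\begin{equation}\label{hess}
\db w=\Delta v,\qquad |\db w|^2-|\partial w|^2=4\det\nabla^2v .
\end{equation}
On a disk, any smooth $w$ with $\db w$ real is of the form $4\partial v$ with $v$ real. We therefore call a smooth function $w$ defined near $W$ a \emph{Stokes field} if $\db w$ is a real solution of the heat equation. Stokes fields form a real vector space, which contains every smooth function that is holomorphic in $z$.

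\subsection{Part I: A holomorphic coordinate that is real along the centers}
The vorticity of our flows will oscillate rapidly, but it must keep its sign along each ascending arc. The next lemma will allow us to freeze the phase there.

\begin{lemma}\label{Qlemma}
There are a time-preserving diffeomorphism $\Phi_1$, arbitrarily $C^r$-close to the identity, and an entire function $Q(z,t)$ on $\C^2$ such that $Q'$ has no zeros and $Q$ is real on a neighborhood in $\Phi_1(L)$ of the closed ascending arcs.
\end{lemma}

\begin{proof}
We first find a smooth family of embedded plane arcs $\Gamma_t:[0,1]\to\C$, $t\in I$, such that the surface $\Sigma:=\{(\Gamma_t(\sigma),t)\}$ contains a neighborhood in $L$ of the closed ascending arcs.

Near each endpoint of an ascending arc, $L$ projects diffeomorphically onto a short plane arc. We use this plane arc for times close to that of the endpoint. At intermediate times we carry a short plane arc along with the ascending point, turning and bending it so as to interpolate between the two ends. This gives disjoint families, each defined on a subinterval of $I$. We extend them to all of $I$, one at a time, by shrinking the arc and letting it follow a path that avoids the other arcs, which never disconnect the plane. By the isotopy extension theorem, all these arcs are transported by one ambient isotopy. We obtain $\Gamma_t$ by applying it to an embedded arc that contains all of them at the initial time.

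Two such families that are close in $C^\infty$ differ by a time-preserving diffeomorphism close to the identity. So we may assume that $\Gamma_t(\sigma)$ is a polynomial in $(\sigma,t)$. Then $(\sigma,t)\mapsto(\Gamma_t(\sigma),t)$ is biholomorphic on a convex neighborhood of $[0,1]\times I$ in $\C^2$. Write its inverse as $(Q_0(z,t),t)$.

The compact set $\Sigma\subset\C\times\R$ is polynomially convex, because its time slices have connected complement. By the Oka--Weil theorem, there are polynomials $p_n$ converging to $\log Q_0'$ uniformly on a neighborhood of $\Sigma$ in $\C^2$. The entire functions
\[
Q_n(z,t):=\int_{\Gamma_t(0)}^ze^{p_n(\zeta,t)}\,d\zeta
\]
converge to $Q_0$ uniformly near $\Sigma$. Hence the equation $Q_n(z,t)=\sigma\in[0,1]$ defines families of arcs that converge smoothly to $\Gamma_t$. We take $Q:=Q_n$ with $n$ large, and deform once more.
\end{proof}

From now on we write $L$ for $\Phi_1(L)$, and we set
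\[
X:=\Re Q,\qquad Y:=\Im Q,\qquad b:=\frac{\partial_tQ}{4Q'},\qquad d:=\operatorname{dist}(\cdot,L).
\]
Prolong each closed ascending arc slightly at both ends, and let $L^\sharp$ be the union of the resulting disjoint compact arcs. We can assume that $Y=0$ on a neighborhood of $L^\sharp$ in $L$. Let $L^\flat$ be the closure of $L\setminus L^\sharp$. It is contained in the descending arcs and meets every component of $L$.

We will correct small errors on $L$ with the following lemma, proved in Appendix~\ref{AppA}.

\begin{lemma}\label{interp}
There is a linear operator $\cE$, from $C^\infty(L,\C)$ to smooth functions on $\C\times\R$ that are holomorphic in $z$, such that $\cE f|_L=f$ and $\|\cE f\|_{C^1(W)}\leq C\|f\|_{C^3(L)}$. If $f=0$ on $L^\sharp$, then $|\cE f|+|\partial\cE f|\leq C\sup|f|$ on $W$, and $|\cE f|\leq Cd\sup|f|$ on a fixed neighborhood of each interior point of $L^\sharp$.
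\end{lemma}

\subsection{Part II: A model for the amplitude}
Let $\cK:=\{\kappa\in\C:|\kappa|\leq1,\ \Re\kappa\geq-\frac13\}$. Consider a function $s$ that is smooth near $L$ and vanishes on $L$, and put $a:=\db s$. We call $s$ \emph{admissible} if:
\begin{itemize}
\item[\bf(S1)] On $L^\sharp$, the real-linear map $ds-2i\kappa\,\overline{(a/Q')}\,dY:\R^3\to\C$ is onto for every $\kappa\in\cK$.
\item[\bf(S2)] On $L^\flat$, $|\partial s|>3|a|$.
\item[\bf(S3)] On each component of $L^\sharp$, $\Re a<0$ if the label is max and $\Re a>0$ if it is min.
\end{itemize}
These conditions are $C^1$-open among functions that vanish on $L$. They imply that $ds$ has rank two on $L$.

\begin{lemma}\label{model}
There is an admissible $s_0\in C_c^\infty(\C\times\R)$ whose zero set in $W$ is $L$ and which satisfies
\begin{equation}\label{transport}
\db\big(e^{-\bar zb}\,\db s_0\big)=0\quad\text{near }L .
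\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Near $L^\sharp$.} Use $(X,Y,t)$ as local coordinates along a component of $L^\sharp$. We need a smooth function $h$ near this arc that is holomorphic in $z$, real on $\{Y=0\}$ and zero on $L$. On $L$ we require that $(h_X,h_t)\neq0$, that $0<h_X\leq1$ on the ascending part, that $h_X<0$ on the descending parts, and that $h_X<-2$ at both ends.

Near a horizontal point, parametrize $L$ so that $t=t_0\pm\theta^2$, and take
\[
h=c\,(Q-X(\theta))(Q-X(-\theta)),
\]
with $c$ a small real constant of the appropriate sign. The coefficients of this polynomial in $Q$ are even in $\theta$, so they extend to smooth real functions of $t$~\cite{Wh}. We have $h_t\neq0$ at the horizontal point because $dX/d\theta\neq0$ there. Elsewhere $L$ is a graph $z=\ell(t)$, and we take $h=c(t)(Q-Q(\ell(t),t))$ with $c(t)$ real. These choices are glued by cutoffs in $t$.

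Let $S(z,t)$ be the Schwarz function of the analytic curves $\{Y=0\}$, that is, the holomorphic function near them that equals $\bar z$ on them. There $Q'/S'=\overline{Q'}$. The function
\[
g:=\frac{Q'}{S'}\int_0^{\bar z-S}e^{\tau b}\,d\tau
\]
solves~\eqref{transport}. On $\{Y=0\}$ we have $g=0$ and $\db g=\overline{Q'}$, and hence $dg=-2i\,dY$. Set $s_0:=\pm Q'(h+g)$, with the plus sign for the label min. On $L$,
\[
\db s_0=\pm|Q'|^2,\qquad \partial s_0=\pm (Q')^2(h_X-1),
\]
and the map in (S1) is
\[
\pm Q'\big[h_X\,dX+h_t\,dt+i(h_X-2-2\kappa)\,dY\big].
\]
It is onto because $\Re(h_X-2-2\kappa)\leq-\frac13$. Thus (S1) and (S3) hold, and (S2) holds near the ends of the arc.

\emph{Step 2: Near $L^\flat$.} Each component of $L^\flat$ is a graph $z=\ell(t)$. Extend the function $\partial s_0(\ell(t),t)$, which is defined near both ends, to a nonvanishing complex function $c(t)$. Just inside $L^\flat$, pass from $s_0$ to $c(t)(z-\ell(t))$ by a cutoff in $t$. This preserves~\eqref{transport} and (S2). The total change in the argument of $c$ can be altered by any multiple of $2\pi$.

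\emph{Step 3: Extension.} Now $s_0$ is defined on a thin tubular neighborhood $U$ of $L$ and vanishes only on $L$. By (S2), its winding number along a meridian of any component is minus the linking number of that meridian with $L$. By the freedom in Step~2, we can arrange the same for one longitude of each component.

There is a smooth map $f:\R^3\setminus L\to\C\setminus\{0\}$ whose winding number along every loop is minus its linking number with $L$, since every integral cohomology class of degree one is represented by such a map. Then $s_0/f$ has a smooth logarithm on $U\setminus L$. Replace $s_0$ by $f\exp(\chi\log(s_0/f))$, where $\chi\in C_c^\infty(U)$ equals $1$ near $L$. Finally, cut off outside $W$.
\end{proof}

\subsection{Part III: Stokes fields that follow the model}
A \emph{phase} will be a function $G=F\circ Q$, where $F$ is a real polynomial whose critical points are nondegenerate and lie outside $Q(L)$, and whose critical values have imaginary parts in $2\pi\mathbb Z$. Note that
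\begin{equation}\label{lock}
G'\neq0\ \text{ on }L,\qquad \Im G=0\ \text{ on }L^\sharp .
\end{equation}
Consider the kernel
\[
P(z,\zeta,t):=\frac{e^{-\bar\zeta b(\zeta,t)}}{Q'(\zeta,t)\,(z-\zeta)}\int_{\bar\zeta}^{\bar z}e^{\tau b(z,t)}\,d\tau,
\qquad\text{so that}\qquad
\db_zP=\frac{e^{\bar zb(z,t)-\bar\zeta b(\zeta,t)}}{Q'(\zeta,t)\,(z-\zeta)} .
\]
It is locally bounded, and smooth for $z\neq\zeta$. An \emph{elementary amplitude} for $G$ is a function
\[
s(z,t)=\vartheta\,\mu(t)\,P(z,\zeta(t),t)
\]
with the following ingredients:
\begin{itemize}
\item $\zeta(t)$ is a smooth curve, defined on an open interval, such that $Q(\zeta(t),t)$ is a fixed critical point $q$ of $F$.
\item $\vartheta$ is a unit complex number with $\vartheta^2F''(q)>0$.
\item $\mu$ is a real Gevrey function with compact support in that interval.
\end{itemize}
Here a function of $t$, with values in a Banach space, is called \emph{Gevrey} if
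\begin{equation}\label{gevrey}
\sum_{j\geq0}\frac{\lambda^j}{j!^{6/5}}\sup_t\|\partial_t^j\mu\|<\infty\quad\text{for all }\lambda>0 .
\end{equation}
These norms are submultiplicative. The class is closed under $\partial_t$, and it contains bump functions and all functions that are analytic on a compact interval.

The \emph{singular curve} of $s$ is $\{(\zeta(t),t):t\in\supp\mu\}$, and its \emph{size} is $\sup_t|\mu(t)/Q'(\zeta(t),t)|$. The next result, proved in Section~\ref{S4}, is the analytic core of the paper.

\begin{proposition}\label{osc}
Let $s$ be an elementary amplitude for a phase $G$, and let $a:=\db s$. There are Stokes fields $e^{NG}s_N$, $N=1,2,\dots$, such that:
\begin{enumerate}
\item $s_N\to s$ uniformly on compact subsets of $W$ that avoid the singular curve. Moreover, $\limsup_N\|s_N-s\|_{L^\infty(W)}$ is at most an absolute constant $C_0$ times the size of $s$.
\item On a fixed neighborhood of $L$,
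\begin{equation}\label{local}
s_N=s+\eta_N+\frac{c_N}N\big(e^{-2iN\Im G}-1\big),
\end{equation}
where $\eta_N\to0$ and $c_N\to\overline{a/G'}$ in $C^3$.
\end{enumerate}
\end{proposition}

We now choose the phase so that the model is close to a sum of small elementary amplitudes.

\begin{lemma}\label{quad}
There is a closed tubular neighborhood $U_0$ of $L$ with the following property. For every $\delta>0$ there are a phase $G$ and a function $s$ such that:
\begin{enumerate}
\item $s$ is the sum of a smooth holomorphic function and finitely many elementary amplitudes, whose singular curves avoid $U_0$.
\item For each critical point $q$ of $F$, the sizes of the amplitudes associated with $q$ add up to less than $\delta$.
\item $s=0$ on $L$, and $\|s-s_0\|_{L^\infty(W)}+\|s-s_0\|_{C^1(U_0)}<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $n:=\pi^{-1}Q'e^{\bar zb}\,\db(e^{-\bar zb}\db s_0)$ has compact support, disjoint from $L$ by~\eqref{transport}. The formula for $\db_zP$ gives
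\[
\db\int P(z,\zeta,t)\,n(\zeta,t)\,dA(\zeta)=e^{\bar zb}\,\cC\big[\db(e^{-\bar zb}\db s_0)\big]=\db s_0 .
\]
The integral is smooth, as one sees by taking $\zeta-z$ as the variable of integration. So it differs from $s_0$ by a smooth holomorphic function $H$.

Cover $\supp n$ by finitely many open sets that $(Q,t)$ maps diffeomorphically onto the product of a disk and an interval. Choose them, and $U_0$, so that their closures avoid $U_0$. Denote the inverse maps by $(\zeta_j(q,t),t)$. A partition of unity gives
\[
s_0=H+\sum_j\int P(z,\zeta_j(q,t),t)\,n_j(q,t)\,dA(q),
\]
with each $n_j$ smooth and compactly supported in the corresponding product.

Take a square grid of mesh $\varrho$ in the $q$-plane. In each square that meets the projection of some $\supp n_j$, choose a nonreal point $q_l\in\mathbb Q+i\mathbb Q$. Since $Q(L)$ is a compact null set, we can ensure that $q_l,\bar q_l\notin Q(L)$, and that no two of these points are equal or conjugate. As $\varrho\to0$, the Riemann sums
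\begin{equation}\label{riemann}
H+\sum_{j,l}\varrho^2n_j(q_l,t)\,P(z,\zeta_j(q_l,t),t)
\end{equation}
converge to $s_0$ in $L^\infty(W)$, because $P$ is bounded and is uniformly continuous away from the diagonal. They also converge in $C^3(U_0)$, where the integrands are smooth. Fix a small $\varrho$.

For a small rational $\beta>0$, define $F$ by $F(0)=0$ and
\[
F'(q)=2\pi m\prod_l\big((q-q_l)^2-\beta^2\big)\big((q-\bar q_l)^2-\beta^2\big).
\]
The critical values of $F/(2\pi m)$ lie in $\mathbb Q+i\mathbb Q$, so $G=F\circ Q$ is a phase for a suitable positive integer $m$. Moreover, $F''(q_l+\beta)/F''(q_l-\beta)\to-1$ as $\beta\to0$, and the arguments of both numbers converge. So the unit numbers $\vartheta_l^\pm$ associated with $q_l\pm\beta$ can be chosen to tend to limits of the form $\vartheta_l$ and $i\vartheta_l$.

Write $\varrho^2n_j(q_l,t)=\vartheta_l\mu_{jl}^+(t)+i\vartheta_l\mu_{jl}^-(t)$ with $\mu^\pm_{jl}$ real. Make these functions Gevrey by a slight mollification. Then replace each term of the sum in~\eqref{riemann} by
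\[
\sum_\pm\vartheta_l^\pm\,\mu_{jl}^\pm(t)\,P(z,\zeta_j(q_l\pm\beta,t),t).
\]
These are elementary amplitudes of size $O(\varrho^2)$, and the number of indices $j$ does not depend on $\varrho$. This gives (2).

As $\beta$ and the mollification parameter tend to zero, the change in each term tends to zero, with all derivatives, away from the curve $z=\zeta_j(q_l,t)$. Everywhere on $W$ this change is $O(\varrho^2)$, and curves with different $l$ are disjoint. Hence the total change is eventually $O(\varrho^2)$ in $L^\infty(W)$, and arbitrarily small in $C^3(U_0)$. If $\hat s$ is the resulting function, $s:=\hat s-\cE(\hat s|_L)$ has the required properties.
\end{proof}

\subsection{Part IV: The zero set is exactly $L$}
We have $|s_0|\geq 2c_0d$ on $W$ for some $c_0>0$. Apply Lemma~\ref{quad} with $\delta$ so small that $s$ is admissible, $|s|\geq c_0d$ on $U_0$, and $|s|\geq2C_0\delta$ almost everywhere on $W\setminus U_0$. From now on $s$, $a:=\db s$ and $G$ are fixed, and $N\to\infty$.

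Apply Proposition~\ref{osc} to each elementary amplitude in $s$, and add the results to the holomorphic part of $s$. We get Stokes fields $e^{NG}s_N$ that satisfy~\eqref{local}, with $s_N\to s$ uniformly on $U_0$. Singular curves associated with different $q$ are disjoint, so $\limsup\|s_N-s\|_{L^\infty(W)}\leq C_0\delta$. Define
\[
\tilde s_N:=s_N-\cE(s_N|_L),\qquad w_N:=e^{NG}\tilde s_N .
\]
Then $w_N$ is a Stokes field that vanishes on $L$. Let $o_N$ be the last term of~\eqref{local}. Near $L$,
\[
\tilde s_N=s+o_N-H_N+\tilde\eta_N,\qquad H_N:=\cE(o_N|_L),\quad \tilde\eta_N:=\eta_N-\cE(\eta_N|_L).
\]
The function $\tilde\eta_N$ vanishes on $L$ and tends to zero in $C^1$. The restriction $o_N|_L$ is $O(1/N)$ and vanishes on $L^\sharp$ by~\eqref{lock}, so the last part of Lemma~\ref{interp} applies to $H_N$. In particular $\tilde s_N-s_N\to0$ uniformly on $W$. Therefore, given any neighborhood of $L$, the function $\tilde s_N$ has no zeros in $W$ outside it when $N$ is large.

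We claim that each point of $L$ has a neighborhood, independent of $N$, on which
\begin{equation}\label{lower}
|\tilde s_N|\geq c\,d\quad\text{for some $c>0$ and all large $N$.}
\end{equation}

\emph{Interior points of $L^\sharp$.} We can write
\[
o_N=-2i\kappa_Nc_N\Im G,\qquad \kappa_N:=\int_0^1e^{-2iN\tau\Im G}\,d\tau .
\]
Since $\sin\theta/\theta\geq-1/\pi$, the function $\kappa_N$ takes values in $\cK$. As $F$ is real, $\Im G=F'(X)Y+O(Y^2)$. Also $Y=O(d)$ and $H_N=O(d/N)$ near the point. Hence
\[
\tilde s_N=s-2i\kappa_N\,\overline{(a/Q')}\,Y+O(d^2)+o(1)\,d .
\]
For each constant $\kappa\in\cK$, the function $s-2i\kappa\overline{(a/Q')}Y$ vanishes on $L$ near the point, and its differential there is onto by (S1). As $\cK$ is compact, its modulus is at least $2cd$ near the point, uniformly in $\kappa$. This proves~\eqref{lower}.

\emph{Points of $L^\flat$.} Here $L$ is a graph $z=\ell(t)$. Both $|\partial o_N|$ and $|\db o_N|$ equal $|a|+o(1)$. So $\tilde s_N-s$, which vanishes at $z=\ell(t)$, is Lipschitz in $z$ with constant $2\sup|a|+o(1)$, the supremum being taken over the neighborhood. On the other hand,
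\[
|s|\geq\big(|\partial s|-|a|\big)|z-\ell(t)|-O(|z-\ell(t)|^2).
\]
Now~\eqref{lower} follows from (S2). The same bounds give $|\partial\tilde s_N|>|\db\tilde s_N|$ on $L^\flat$.

Fix a large $N$ and write $w_N=4\partial v$. By~\eqref{lower} and the compactness of $L$, condition (A) holds and $dw_N$ has rank two on $L$. Thus $\boldsymbol\tau_v$ is a nonvanishing tangent field on $L$. By~\eqref{hess}, its $t$-component is negative on $L^\flat$, which is descending and meets every component. This gives (B). Finally, on $L^\sharp$ we have $e^{NG}>0$ and
\[
\Delta v=e^{NG}\,\db\tilde s_N=e^{NG}\big(a+\bar a+o(1)\big),
\]
so (C) follows from (S3). \qed

\section{Proof of Proposition~\ref{osc}}\label{S4}

We construct a real solution $\omega_N$ of the heat equation that behaves like $2\Re(ae^{NG})$, although $a$ has a pole. Then we solve $\db s_N=e^{-NG}\omega_N$.

\subsection{Step 1: Coordinates in which the phase is stationary}
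Everything we construct will vanish for $t\notin\supp\mu$. Using a Gevrey partition of unity in $t$ with overlaps of multiplicity two, we may therefore assume that $\supp\mu$ lies in the interior of a short compact interval $I_0$ around a given time $t_0$.

Recall that $W=\overline D\times I$. Take disks $D_1\Subset D_2$ with $\overline D\cup\{\zeta(t_0)\}\subset D_1$ and with no critical point of $G(\cdot,t_0)$ on $\partial D_2$. Let $\Theta(z,t)$ be the flow of $\dot z=-4b(z,t)$, with $\Theta(z,t_0)=z$. If $I_0$ is short, $\Theta$ is analytic near $\overline{D_2}\times I_0$, it is conformal in $z$, and $\Theta(D_1,t)\supset\overline D$. By the definition of $b$, the function $Q$ is constant along this flow.

We pull back all functions by $\Theta$ and keep their names. Now $G=G(z)$ is independent of $t$. It has finitely many critical points $z_j\in D_2$, all nondegenerate, and the pole of $a$ sits at $z_1:=\zeta(t_0)$. We have $\db s=\overline{\Theta'}a$, and the heat equation becomes
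\[
\cL\omega:=\Delta\omega+V\partial\omega+\overline V\db\omega-J\partial_t\omega=0,\qquad V:=-4\overline{\Theta'}\,b,\quad J:=|\Theta'|^2 .
\]
The operator $\cL$ is real. If $f$ is holomorphic and independent of $t$, then
\begin{equation}\label{product}
\cL(Af)=(\cL A)f+4f'\,\cT A,\qquad \cT:=\db+\tfrac14V=e^{\alpha}\,\db\,e^{-\alpha},\quad\alpha:=\overline\Theta\,b .
\end{equation}
By the formula for $\db_zP$, we have $\cT a=0$ away from $z_1$.

\subsection{Step 2: Amplitudes with poles}
Near $z_j$, choose a holomorphic coordinate $\xi_j$ with $G=\gamma_j+\xi_j^2$. Our assumption on the critical values gives $e^{N\gamma_j}>0$. Put
\[
E(\xi):=2\int_0^\xi e^{\tau^2}d\tau,\qquad e_j:=2\sqrt N\,e^{N\gamma_j}\Re E(\sqrt N\xi_j).
\]
We have $E(\xi)=i\sqrt\pi-i\sqrt\pi\operatorname{erfc}(-i\xi)$, and the constant disappears on taking real parts. Use the classical expansion of $\operatorname{erfc}$ in the closed right half-plane, together with the fact that $E$ is odd. For every $M\geq0$ and \emph{all} $\xi\neq0$ we get
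\begin{equation}\label{erf}
\Big|\Re E(\xi)-\Re\Big(e^{\xi^2}\sum_{m<M}\frac{k_m}{\xi^{2m+1}}\Big)\Big|\leq C_M\frac{|e^{\xi^2}|}{|\xi|^{2M+1}},
\end{equation}
with constants $k_m$ and $k_0=1$. (For $|\xi|\leq1$ the bound is trivial.) Consequently
\begin{equation}\label{ej}
\Big|e_j-2\Re\Big(e^{NG}\sum_{m<M}\frac{k_m}{N^m\xi_j^{2m+1}}\Big)\Big|\leq\frac{C_M|e^{NG}|}{N^M|\xi_j|^{2M+1}} .
\end{equation}
Thus $e_j$ is a smooth substitute for $2\Re(e^{NG}/\xi_j)$. It satisfies $|e^{-NG}e_j|\leq C\min(\sqrt N,|\xi_j|^{-1})$.

Let $\cG$ be the Fr\'echet space of functions on $\overline{D_2}\times I_0$ that vanish for $t\notin\supp\mu$ and are Gevrey in $t$ with values in $C^m(\overline{D_2})$, for every $m$. It is stable under differentiation, and under multiplication by real analytic functions and by smooth functions of $z$. It is also stable under the Cauchy transform over $D_2$, which is continuous on $C^\infty(\overline{D_2})$. An element of $\cG$ that is flat at $z_j$ and supported near $z_j$ can be divided by any power of $\xi_j$ within $\cG$. Set
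\[
\cA:=\{p/G':\ p\in\cG,\text{ and }\xi_jp/G'\text{ is real at $z_j$ for all $j$ and $t$}\}.
\]
Our amplitude $a$ belongs to $\cA$. Indeed, it is regular at $z_j$ for $j\neq1$, and
\[
\beta(t):=(\xi_1a)(z_1,t)=\pm\mu(t)\,\vartheta\sqrt{F''(q)/2}\in\R .
\]

We claim that every $\hat a\in\cA$ can be written as
\begin{equation}\label{split}
\hat a=A+\sum_jB_j/\xi_j,\qquad A,B_j\in\cG,
\end{equation}
where $B_j$ is real and supported near $z_j$, and $\cL B_j$ is flat at $z_j$.

To see this, we determine the Taylor series $\sum B_{mn}(t)\xi_j^m\bar\xi_j^n$ of $B_j$. Let $B_{0n}$ be the corresponding coefficient of $\xi_j\hat a$, and let $B_{n0}:=\overline{B_{0n}}$. This is consistent because $B_{00}$ is real. The coefficient of $\xi_j^m\bar\xi_j^n$ in the equation $\cL B_j=0$ determines $B_{m+1,n+1}$ from coefficients of lower total degree and their time derivatives. By uniqueness, the resulting series is real. Borel's lemma, which holds for coefficients in a Fr\'echet space, gives a real $B_j\in\cG$ with this series. The series of $\xi_j\hat a-B_j$ is divisible by $\xi_j$, so $A\in\cG$. This proves the claim.

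Fix such a decomposition for each $\hat a$, and define the real smooth function
\[
\Omega_N[\hat a]:=2\Re(Ae^{NG})+\sum_jB_je_j .
\]
The derivative of $\sqrt Ne^{N\gamma_j}E(\sqrt N\xi_j)$ is $NG'e^{NG}/\xi_j$. Since $B_j$ and $\cL$ are real, \eqref{product} gives
\[
\cL\Omega_N[\hat a]=2\Re\big((4NG'\cT\hat a+\cL A)e^{NG}\big)+\sum_j(\cL B_j)e_j ,
\]
where $G'\cT\hat a$ stands for the smooth function $\cT(G'\hat a)$. We measure errors in the norm
\[
[f]_N:=\sum_{m\geq0}\frac{2^m}{m!^{6/5}}\sup_{t\in I_0}\|e^{-NG}\partial_t^mf\|_{L^2(D_2)} .
\]
The function $\cL B_j$ is flat at $z_j$, and $e_j$ does not depend on $t$. So~\eqref{ej} yields
\begin{equation}\label{formal}
\cL\Omega_N[\hat a]=2\Re\Big(\Big(4NG'\cT\hat a+\sum_{m<M}N^{-m}f_m[\hat a]\Big)e^{NG}\Big)+O(N^{-M})
\end{equation}
in this norm, with functions $f_m[\hat a]\in\cG$ that are independent of $N$.

\subsection{Step 3: Exact solutions of the heat equation}
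For any $f\in\cG$, the equation $G'\cT\hat a=f$ has a solution $\hat a=p/G'\in\cA$. Namely, take $p=e^\alpha(\cC(e^{-\alpha}f)-\Pi)$, where $\Pi(\cdot,t)$ is the Lagrange polynomial that makes $p$ vanish at every $z_j$. Starting from $a_0:=a$, we solve in this way
\[
4G'\cT a_{n+1}=-\sum_{l+m=n}f_m[a_l].
\]
Fix $M=30$. By~\eqref{formal} and $G'\cT a_0=0$, the function $\hat\omega_N:=\sum_{n=0}^MN^{-n}\Omega_N[a_n]$ satisfies $[\cL\hat\omega_N]_N\leq CN^{-M}$. The following lemma, proved in Appendix~\ref{AppB}, removes this error.

\begin{lemma}\label{solve}
For every $N\geq1$ and every real $f\in\cG$, the equation $\cL\omega=f$ has a real solution on $D_2\times I_0$ that vanishes for $t\notin\supp\mu$ and satisfies
\[
\sup_t\|e^{-NG}\omega\|_{L^2(D_2)}\leq C[f]_N,
\]
with $C$ independent of $N$ and $f$.
\end{lemma}

We obtain real solutions of $\cL\omega_N=0$, smooth by hypoellipticity, such that $R_N:=e^{-NG}(\omega_N-\hat\omega_N)$ is $O(N^{-M})$ in $L^\infty_tL^2_z$.

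Next we estimate derivatives. The function $e^{-NG}\omega_N$ is $O(\sqrt N)$ in $L^\infty_tL^2_z$. On a parabolic cylinder of radius $1/N$, the weight $|e^{NG}|$ varies by a bounded factor. Interior estimates on such cylinders therefore bound the derivatives of order $k$ of $e^{-NG}\omega_N$ by $C_kN^{2k+2}$ on compact subsets of $D_2\times I_0$. The explicit function $e^{-NG}\hat\omega_N$ obeys the same bounds. By Sobolev embedding and interpolation, on any smaller cylinder,
\begin{equation}\label{RN}
\|R_N\|_{C^4}\leq C\|R_N\|_{L^2}^{1/2}\|R_N\|_{H^{12}}^{1/2}\leq CN^{-M/2+13}=CN^{-2}.
\end{equation}
Away from the $z_j$, the same interpolation applies to the remainder in~\eqref{ej}. Hence
\begin{equation}\label{away}
e^{-NG}\omega_N=a^N+\overline{a^N}\,e^{-2iN\Im G}+o(1)\quad\text{in $C^4_{\rm loc}$ away from the $z_j$,}
\end{equation}
where $a^N$ is a polynomial in $1/N$ with smooth coefficients and constant term $a$.

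In the decomposition~\eqref{split} of $a_n$, the function $B_j$ vanishes at $z_j$ unless $n=0$ and $j=1$. In that case its value at $z_1$ is $\beta(t)$. Since $|e^{-NG}e_j|\leq C/|\xi_j|$, it follows that $e^{-NG}\omega_N$ is bounded near $z_j$ for $j\neq1$, uniformly in $N$, and that
\begin{equation}\label{core}
e^{-NG}\omega_N-a=\beta(t)\big(e^{-NG}e_1-1/\xi_1\big)+O(1)\quad\text{near }z_1 .
\end{equation}

\subsection{Step 4: The velocity field}
Take $\chi\in C_c^\infty(D_2)$ equal to $1$ near $\overline{D_1}$, and define the smooth function
\[
s_N:=\cC\big(\chi\overline{\Theta'}e^{-NG}\omega_N+s\,\db\chi\big).
\]
In the original coordinates, $\db(e^{NG}s_N)=\omega_N$ near $W$, so $e^{NG}s_N$ is a Stokes field. Since $\chi s=\cC\db(\chi s)$,
\[
s_N-\chi s=\cC f_N,\qquad f_N:=\chi\overline{\Theta'}\,(e^{-NG}\omega_N-a).
\]

\emph{Proof of (1).} The singular term in~\eqref{core} can be integrated explicitly. The function
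\[
\Xi(\xi):=2\bar\xi e^{-\xi^2}\Re E(\xi)-e^{\bar\xi^2-\xi^2}-\bar\xi/\xi
\]
satisfies $\partial_{\bar\xi}\Xi=2e^{-\xi^2}\Re E(\xi)-1/\xi$. By~\eqref{erf} with $M=1$, it is bounded and is $O(|\xi|^{-2})$ at infinity. Thus
\[
\db\big[\Xi(\sqrt N\xi_1)\big]=\overline{\xi_1'}\,\big(e^{-NG}e_1-1/\xi_1\big).
\]
Let $\nu:=\chi_1\beta\,\overline{\Theta'/\xi_1'}$, where $\chi_1(z)$ is a cutoff equal to $1$ near $z_1$ and supported in a small disk. Note that $\sup_t|\nu(z_1,t)|$ is precisely the size of $s$. We have
\[
s_N-\chi s=\nu\,\Xi(\sqrt N\xi_1)+\cC g_N,\qquad g_N:=f_N-\db\big[\nu\,\Xi(\sqrt N\xi_1)\big].
\]
The first term tends to zero uniformly away from $z_1$. The upper limit of its supremum is at most $\sup|\Xi|$ times the size of $s$.

It remains to see that $\cC g_N\to0$ uniformly. By~\eqref{core}, $g_N$ is uniformly bounded. By~\eqref{ej} and~\eqref{away}, locally uniformly away from the $z_j$ it has the form $ge^{-2iN\Im G}+o(1)$, with $g$ smooth and independent of $N$. Integration by parts shows that $\int g_N\phi\,dA\to0$, uniformly in $t$, for every test function $\phi$ supported away from the $z_j$. By density, this holds uniformly for $\phi$ in any compact subset of $L^1(D_2)$. The kernels $(z-\cdot)^{-1}$, $z\in\overline{D_2}$, form such a subset.

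\emph{Proof of (2).} By~\eqref{lock}, the pullback of $L\cap(\C\times I_0)$ projects onto a compact subset of $D_1\setminus\{z_j\}_j$. Take $\chi_2\in C_c^\infty(D_1\setminus\{z_j\}_j)$ equal to $1$ near this set, and put
\[
c_N:=\sum_{m=0}^4\Big(-\frac1{N\overline{G'}}\,\db\Big)^m\Big(\chi_2\,\overline{\Theta'a^N/G'}\Big).
\]
By~\eqref{away}, the function $\chi_2f_N-\db(N^{-1}c_Ne^{-2iN\Im G})$ tends to zero in $C^3$, and its support in $z$ lies in a fixed compact set. Hence
\[
\cC(\chi_2f_N)=N^{-1}c_Ne^{-2iN\Im G}+o(1)\quad\text{in }C^3 .
\]
By this and (1), the remaining part $\cC((1-\chi_2)f_N)$ tends to zero uniformly near $L$. It is also bounded in $C^4$ there. Indeed, the kernel is smooth on the relevant set, and $\partial_t^mf_N$ is bounded in $L^1_z$ for $m\leq4$, by~\eqref{RN} and because $G$ and $e_j$ do not depend on $t$. So this part tends to zero in $C^3$.

This gives~\eqref{local}, once $c_N/N$ is absorbed into $\eta_N$. In the original coordinates, the limit of $c_N$ near $L$ is $\overline{a/G'}$. \qed

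\section{Proof of Proposition~\ref{approx}}\label{S5}

\subsection{Step 1: The caloric part and the harmonic part}
The function $h:=\int_0^t(\partial_t-\Delta)v\,dt'$ is harmonic in space, and $v-h$ solves the heat equation on a convex neighborhood of $W_0$.

On a convex open set, every smooth solution of a constant coefficient equation is a $C^\infty$ limit of sums of exponential-polynomial solutions~\cite[Theorem 7.3.6]{Ho}. Such a sum grows at most exponentially, so it is the heat evolution of its initial value. Take real parts and cut off that initial value outside a large disk. This gives $\phi_0\in C_c^\infty(\R^2)$ such that $e^{t\Delta}\phi_0$ is as close as we wish to $v-h$ in $C^{k+1}(W_0)$.

It remains to produce the complex velocity $H:=4\partial h$. It is smooth and holomorphic near $W_0$, and it vanishes at $t=0$.

\subsection{Step 2: The far field of one eddy}
Let $\mathbb P$ be the Leray projector, and set
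\[
\mathcal B(U,\tilde U)(t):=-\int_0^te^{(t-t')\Delta}\,\mathbb P\Div(U\otimes\tilde U)\,dt',\qquad
\mathcal X_k:=\bigcap_{j=0}^kC^j\big([0,T];H^{2k+2-2j}(\R^2)\big).
\]
The space $\mathcal X_k$ embeds in $C^k(\R^2\times[0,T])$, and $\mathcal B$ is bounded on it. The latter follows from the algebra property of these Sobolev spaces, the bound $Ct^{-1/2}$ for the norm of $e^{t\Delta}\mathbb P\Div$, and the equation for $\partial_t\mathcal B$. By Picard iteration, small data $\bu_0\in H^{2k+2}$ give solutions that depend continuously on $\bu_0$ and satisfy
\begin{equation}\label{picard}
\bu=e^{t\Delta}\bu_0+\mathcal B(e^{t\Delta}\bu_0,e^{t\Delta}\bu_0)+O\big(\|\bu_0\|^3_{H^{2k+2}}\big)\quad\text{in }\mathcal X_k .
\end{equation}

For a real Schwartz function $\phi$, let $U:=e^{t\Delta}\nabla^\perp\phi$, and let $w[\phi]$ be the complex velocity of $\mathcal B(U,U)$. Then $w[\phi]=\cC\omega$, where
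\[
(\partial_t-\Delta)\omega=\curl\Div(U\otimes U),\qquad\omega|_{t=0}=0 .
\]
The function $\omega$ is smooth in $t\in[0,T]$ with values in the Schwartz space. So, as $|z|\to\infty$, we have the expansion
\begin{equation}\label{far}
w[\phi]\sim\frac1\pi\sum_{j\geq0}\frac{M_j(t)}{z^{j+1}},\qquad M_j:=\int z^j\omega\,dA,
\end{equation}
to all orders and with all derivatives. Integrating by parts,
\[
M_0=M_1=0,\qquad M_2(0)=0,\qquad\frac{dM_2}{dt}=-2i\int(U_1+iU_2)^2\,dA .
\]

Let $\phi$ be the $x$-derivative of the heat kernel at time $\tau>0$. Plancherel's formula shows that $dM_2/dt$ is a nonzero multiple of
\[
\int(\xi_1+i\xi_2)^2\xi_1^2\,e^{-2(t+\tau)|\xi|^2}d\xi=\frac{\pi}{16}(t+\tau)^{-3}.
\]
Rotating $\phi$ by an angle $\theta$ multiplies $M_2$ by $e^{2i\theta}$. So, by rotating $\phi$ and multiplying it by a constant, we can obtain $dM_2/dt=c(t+\tau)^{-3}$ for any $c\in\C$.

The functions $(t+\tau)^{-3}$, $\tau>0$, span a dense subspace of $C^k([0,T])$. Indeed, expanding at $\tau=\infty$ shows that a functional that annihilates them annihilates all polynomials. Hence finite sums of the attainable functions $M_2$ are $C^k$-dense among the smooth functions that vanish at $t=0$.

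\subsection{Step 3: Rings of distant eddies}
Fix $\phi$ and $n\geq0$. Let $p:=2n+3$ and $\theta_l:=2\pi l/p$, and for large $R$ define
\[
\phi_R(z):=R^{(n+3)/2}\sum_{l=1}^p\big(1+\cos((n+1)\theta_l)\big)^{1/2}\,\phi(e^{-i\theta_l}z+R).
\]
The summands are centered at mutual distances of order $R$. So the cross terms in $w[\phi_R]$ decay faster than any power of $R$. The $l$-th diagonal term is $e^{-i\theta_l}w[\phi](e^{-i\theta_l}z+R,t)$ times the square of the coefficient. By~\eqref{far}, in $C^k(W_0)$,
\[
w[\phi](e^{-i\theta_l}z+R,t)=\sum_{j=0}^nd_j(t,R)\,e^{-ij\theta_l}z^j+O(R^{-n-4}),
\]
where the $d_j$ do not depend on $l$ and $d_n=\frac1\pi\binom{-3}{n}M_2(t)R^{-n-3}+O(R^{-n-4})$. The sum
\[
\sum_{l=1}^p\big(1+\cos((n+1)\theta_l)\big)e^{-i(j+1)\theta_l}
\]
vanishes for $0\leq j<n$ and equals $p/2$ for $j=n$. Therefore
\[
w[\phi_R]\longrightarrow\frac p{2\pi}\binom{-3}{n}M_2(t)\,z^n\quad\text{in }C^k(W_0)\text{ as }R\to\infty .
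\]

By Taylor expansion in $z$ and Step~2, a finite sum $\tilde H$ of such limits is as close as we wish to $H$ in $C^k(W_0)$. Place the corresponding rings at radii $R,2R,3R,\dots$, and call their sum $\Psi_R$. Cross terms are again negligible, so $w[\Psi_R]\to\tilde H$ in $C^k(W_0)$. For some $m$ we have $\|\Psi_R\|_{H^{2k+3}}\leq CR^m$, while $\|e^{t\Delta}\Psi_R\|_{C^{k+1}(W_0)}$ decays faster than any power of $R$.

Finally, take $\delta:=R^{-3m-1}$ and $\psi_0:=\delta\Psi_R+\delta^2\phi_0$. By~\eqref{picard}, the complex velocity of $\delta^{-2}\bu$ is
\[
4\delta^{-1}\partial e^{t\Delta}\Psi_R+4\partial e^{t\Delta}\phi_0+w[\Psi_R]+O(\delta R^{3m}).
\]
As $R\to\infty$, this converges in $C^k(W_0)$ to $4\partial e^{t\Delta}\phi_0+\tilde H$, which is as close as we wish to $4\partial v$. Also $\psi_0\to0$ in $H^{2k+3}$. Fix a large $R$, set $\lambda:=\delta^{-2}$, and replace $\psi_0$ by a function in $C_c^\infty(\R^2)$ that is sufficiently close to it in $H^{2k+3}$. \qed

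\section{The case of the torus}\label{S6}

Let $\mathbb T^2:=(\R/2\pi\mathbb Z)^2$ and $\Lambda_\eta(x,y,t):=(\sqrt\eta\,x,\sqrt\eta\,y,\eta t)$. For small $\eta$, we regard $\Lambda_\eta(K)$ as a subset of $\mathbb T^2\times[0,\infty)$. In the following statement, the deformation is measured before rescaling.

\begin{theorem}\label{torus}
Let $L$, $K$, $r$ and $\varepsilon$ be as in Theorem~\ref{main}. For every sufficiently small $\eta>0$ there are $\psi_0\in C^\infty(\mathbb T^2)$ and a diffeomorphism $\Phi$ of $\R^2\times\R$, with $\|\Phi-\id\|_{C^r}<\varepsilon$, such that the corresponding solution to~\eqref{NS} on $\mathbb T^2$ satisfies
\[
Z(\bu)\cap\Lambda_\eta(K)=\Lambda_\eta\big(\Phi(L)\cap K\big).
\]
The types of the stagnation points are as in Theorem~\ref{main}.
\end{theorem}

\begin{proof}
By the scaling symmetry of~\eqref{NS}, we may work without rescaling on the torus of side $2\pi/\sqrt\eta$. Take the compactly supported datum used in Section~\ref{S2}, where $k=r+3$, and periodize it. By Proposition~\ref{approx}, applied with a larger index, this datum can be taken as small as we wish in $H^{2k+5}$.

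The bound for $\mathcal B$ on $\mathcal X_{k+1}$ is uniform over tori of side at least $1$. So the periodic solutions are bounded in $\mathcal X_{k+1}$ as $\eta\to0$, and hence precompact in $C^k_{\rm loc}(\R^2\times[0,T])$. Any limit is a solution on the plane in $L^\infty([0,T];H^{2k+4})$ with the given datum, and such a solution is unique. Thus the periodic solutions converge in $C^k(W_0)$ to the planar one. For small $\eta$ they satisfy the estimate of Proposition~\ref{approx}, and the proof of Theorem~\ref{main} applies to them.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{interp}}\label{AppA}

By a partition of unity in $t$, it suffices to construct $\cE$ on a short interval around each time $t_0$. Over such an interval, $L$ consists of one branch $L_j$ through each of its points at time $t_0$.

If this point is not horizontal, $L_j$ is a graph $z=\ell_j(t)$, and we put $p_j:=z-\ell_j(t)$. If it is horizontal, we may assume that $L_j\subset L^\sharp$. We parametrize $L_j$ as $(\ell_j(\theta),t_0\pm\theta^2)$, with $d\ell_j/d\theta\neq0$, and put
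\[
p_j:=(z-\ell_j(\theta))(z-\ell_j(-\theta)).
\]
A smooth even function of $\theta$ is a smooth function of $\theta^2$~\cite{Wh}, whose $C^1$ norm is controlled by the $C^2$ norm in $\theta$. We continue such functions of $t$ past $t_0$ by a fixed linear extension operator that is bounded in every $C^m$. In this way $p_j$ is smooth in $(z,t)$ and vanishes on $L_j$. If the interval is short, it has no zeros on the other branches.

Let $f_j:=f/\prod_{l\neq j}p_l$ on $L_j$. On a graph branch, set $H_j:=f_j(\ell_j(t),t)$. On a branch with a horizontal point, set
\[
H_j:=f_j(\theta)+\frac{f_j(\theta)-f_j(-\theta)}{\ell_j(\theta)-\ell_j(-\theta)}\,\big(z-\ell_j(\theta)\big).
\]
This affine function of $z$ is even in $\theta$. So it is smooth in $t$, with $C^1$ norm at most $C\|f\|_{C^3}$. The function
\[
\cE f:=\sum_jH_j\prod_{l\neq j}p_l
\]
equals $f$ on $L$ and satisfies the first estimate.

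If $f=0$ on $L^\sharp$, only graph branches contribute. For these, $H_j$ is independent of $z$ and $|H_j|\leq C\sup|f|$, which gives the second estimate. Near an interior point of $L^\sharp$ lying on $L_j$, the function $H_j$ vanishes, and all the other terms contain the factor $p_j=O(d)$. This gives the third. \qed

\section{Proof of Lemma~\ref{solve}}\label{AppB}

We invert the Laplacian repeatedly, with weights that become more subharmonic at each step. The $k$-th inversion will gain a factor $k^{-3/2}$, which outweighs the cost $k^{7/5}$ of a time derivative.

\subsection*{Step 1: The weights}
Let $\chi_j\geq0$ be a cutoff equal to $1$ near $z_j$ and supported in the domain of $\xi_j$. Let $p$ be a polynomial with $p'(z_j)=\bar z_j$ for all $j$. Since $|\Re\xi_j|$ is subharmonic, the Lipschitz function
\[
\rho_1:=2\sum_j\chi_j|\Re\xi_j|+C_1\big(|z|^2-2\Re p\big)
\]
satisfies $\Delta\rho_1\geq1$ in the sense of distributions, if $C_1$ is large. The gradient of the last term vanishes at every $z_j$.

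Cover $\overline{D_2}$ by finitely many coordinate squares of two kinds. Those of the first kind are small squares centered at the $z_j$, with coordinates $x_1+ix_2=\xi_j$. On them,
\[
\operatorname{sign}(x_1)\,\partial_{x_1}\rho_1\geq1,\qquad\operatorname{sign}(x_1)\,\partial_{x_1}\Re G=2|x_1|\geq0 .
\]
On those of the second kind, $x_1+ix_2=G$, so that $\partial_{x_1}\Re G=1$. Set
\[
\rho:=\rho_1+C_2\Re G+C_3,\qquad\varphi_k:=N\Re G+k\rho ,
\]
with $C_2$ and then $C_3$ large. Then $\rho\geq0$ and $\Delta\varphi_k\geq k$. Moreover, for every $N$, we have $\operatorname{sign}(x_1)\partial_{x_1}\varphi_k\geq k$ on squares of the first kind, and $\partial_{x_1}\varphi_k\geq k$ on the others.

\subsection*{Step 2: An estimate that is uniform in $N$}
Write $\varphi=\varphi_k$, and let $\|\cdot\|$ be the norm of $L^2(D_2)$. We claim that there are $k_0$ and $C$, independent of $N$, such that
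\begin{equation}\label{carleman}
k^{3/2}\|e^\varphi g\|+k^{1/2}\|e^\varphi\nabla g\|\leq C\|e^\varphi\Delta g\|
\end{equation}
for all $k\geq k_0$ and all real $g\in C_c^\infty(D_2)$.

For smooth $\varphi$, the operator $A:=e^\varphi\db e^{-\varphi}$ satisfies $[A^*,A]=\frac12\Delta\varphi$. Hence $\|e^\varphi\db f\|^2\geq\frac k2\|e^\varphi f\|^2$ for test functions $f$. By mollification, this remains true for our Lipschitz weight. Taking $f=\partial g$ gives
\[
\|e^\varphi\Delta g\|^2\geq2k\|e^\varphi\nabla g\|^2 .
\]

Next, if $g$ is supported in a square of the first kind, then
\[
2k\int e^{2\varphi}g^2\,dx_1\leq\int\operatorname{sign}(x_1)\,\partial_{x_1}(e^{2\varphi})\,g^2\,dx_1\leq2\int e^{2\varphi}|g|\,|\partial_{x_1}g|\,dx_1,
\]
because the boundary term at $x_1=0$ is nonpositive. The same bound holds on squares of the second kind. So $k\|e^\varphi g\|\leq C\|e^\varphi\nabla g\|$ in both cases. For general $g$, a partition of unity adds a term $C\|e^\varphi g\|$ on the right, which is absorbed for large $k$. This proves~\eqref{carleman}.

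Given a function $f$ and a vector field $\mathbf h$ in $L^2(D_2)$, apply the Riesz representation theorem to the functional $e^\varphi\Delta g\mapsto\int(fg-\mathbf h\cdot\nabla g)$. By~\eqref{carleman}, we obtain a linear operator $\mathcal R_k$, independent of $t$, such that $\Delta\mathcal R_k(f,\mathbf h)=f+\Div\mathbf h$ and
\begin{equation}\label{Rk}
\|e^{-\varphi_k}\mathcal R_k(f,\mathbf h)\|\leq Ck^{-3/2}\|e^{-\varphi_k}f\|+Ck^{-1/2}\|e^{-\varphi_k}\mathbf h\| .
\end{equation}

\subsection*{Step 3: Iteration}
With $\mathbf V:=(\Re V,\Im V)$, we have
\[
(\Delta-\cL)\omega=(J\partial_t+\Div\mathbf V)\omega-\Div(\omega\mathbf V).
\]
Define
\[
\omega^{k_0}:=\mathcal R_{k_0}(f,0),\qquad\omega^{k+1}:=\mathcal R_{k+1}\big((J\partial_t+\Div\mathbf V)\omega^k,\,-\omega^k\mathbf V\big),
\]
so that $\Delta\omega^{k+1}=(\Delta-\cL)\omega^k$. These functions are real and vanish for $t\notin\supp\mu$. Let $\lambda_k:=1+k^{-1/6}$ and
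\[
|g|_k:=\sum_{m\geq0}\frac{\lambda_k^m}{m!^{6/5}}\sup_t\|e^{-\varphi_k}\partial_t^mg\| .
\]
Multiplication by the analytic functions $J$, $\mathbf V$ and $\Div\mathbf V$ is bounded in these norms, uniformly in $k$ and $N$. Since $\varphi_{k+1}\geq\varphi_k$ and $\lambda_k-\lambda_{k+1}\geq ck^{-7/6}$, we have $|g|_{k+1}\leq|g|_k$ and
\[
|\partial_tg|_{k+1}\leq\sup_m\Big[(m+1)^{6/5}\Big(\frac{\lambda_{k+1}}{\lambda_k}\Big)^m\Big]\,|g|_k\leq Ck^{7/5}|g|_k .
\]
By~\eqref{Rk}, it follows that $|\omega^{k_0}|_{k_0}\leq C[f]_N$ and
\[
|\omega^{k+1}|_{k+1}\leq C\big(k^{7/5-3/2}+k^{-1/2}\big)|\omega^k|_k\leq Ck^{-1/10}|\omega^k|_k .
\]
Therefore
\[
\sum_{k\geq k_0}\sup_t\|e^{-NG}\omega^k\|\leq\sum_{k\geq k_0}e^{k\max\rho}\,C^k\,k!^{-1/10}\,[f]_N\leq C[f]_N .
\]
Since $\cL\sum_{k\leq n}\omega^k=f-\Delta\omega^{n+1}$ tends to $f$ in the sense of distributions, $\omega:=\sum_k\omega^k$ is the required solution. \qed

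\end{document}
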